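\documentclass[12pt,twoside,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Adm}{\mathfrak{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Steklov means and capacities]{Steklov means and limits of Besov capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le p<n$ and $1\le q<\infty$. Kolyada proved that for every open
set $G\subset\R^n$ the normalized Besov capacity
$[(1-\alpha)q]^{p/q}\capa(G;B^\alpha_{p,q})$ converges to
$\capa(G;W^1_p)$ as $\alpha\to1$. We give a short proof of this theorem
which uses neither a compactness argument nor a fractional embedding.
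The lower estimate comes from an inequality between the two capacities
that holds for each fixed $\alpha$; it is obtained by averaging a test
function over a suitable rectangular box. A short proof of the companion
relation for compact sets as $\alpha\to0$ is also included.
\end{abstract}

\maketitle

\section{Introduction}

Let $1\le p<\infty$. All functions below are real-valued. For
$f\in C_0^\infty(\R^n)$ we write $D_kf=\partial f/\partial x_k$, and we
take the seminorm of the Sobolev space $W^1_p(\R^n)$ in the form
$$
\|f\|_{w^1_p}=\sum_{k=1}^n\|D_kf\|_p .
$$
When $p<n$, the Sobolev--Gagliardo--Nirenberg inequality
\cite[Chapter V]{St} provides a constant $c=c(n,p)$ such that
\begin{equation}\label{sobolev}
\|f\|_{p^*}\le c\,\|f\|_{w^1_p}\quad\text{for all } f\in C_0^\infty(\R^n),
\qquad p^*=\frac{np}{n-p}.
\end{equation}

Fractional smoothness will be measured by the partial moduli of continuity
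$$
\omega_k(f;t)_p=\sup_{0\le h\le t}\|f(\cdot+he_k)-f\|_p\qquad(k=1,\dots,n),
$$
where $e_1,\dots,e_n$ is the standard basis of $\R^n$. For $0<\alpha<1$
and $1\le q<\infty$, the seminorm of the Besov space
$B^\alpha_{p,q}(\R^n)$ is
$$
\|f\|_{b^\alpha_{p,q}}=\sum_{k=1}^n\|f\|_{b^\alpha_{p,q;k}},\qquad
\|f\|_{b^\alpha_{p,q;k}}^q
=\int_0^\infty t^{-\alpha q}\,\omega_k(f;t)_p^q\,\frac{dt}{t}.
$$

By the work of Bourgain, Brezis and Mironescu \cite{BBM}, suitably
normalized fractional seminorms of a fixed function recover its Sobolev
seminorm as $\alpha\to1$. Maz'ya and Shaposhnikova \cite{MS} showed that
they recover its $L^p$-norm as $\alpha\to0$. The corresponding questions
for capacities are more delicate, because the test function may now vary
with $\alpha$.

Given a compact set $K\subset\R^n$, put
$$
\Adm(K)=\{f\in C_0^\infty(\R^n): f\ge1\text{ on }K\}
$$
and
$$
\capa(K;W^1_p)=\inf_{f\in\Adm(K)}\|f\|_{w^1_p}^p,\qquad
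\capa(K;B^\alpha_{p,q})=\inf_{f\in\Adm(K)}\|f\|_{b^\alpha_{p,q}}^p .
$$
In both cases the capacity of an open set is the supremum, possibly
infinite, of the capacities of its compact subsets.

The main theorem of Kolyada's paper \cite[Theorem 3.1]{K} is the relation
\begin{equation}\label{ato1}
\lim_{\alpha\to1-}(1-\alpha)^{p/q}\capa(G;B^\alpha_{p,q})
=q^{-p/q}\capa(G;W^1_p),
\end{equation}
valid for $1\le p<n$, $1\le q<\infty$ and all open $G\subset\R^n$. Its
difficult half is the estimate of the limit from below. In \cite{K} one
takes almost extremal functions for a sequence $\alpha_\nu\to1$. Their
moduli of continuity are controlled with the help of Hardy's inequality,
and their distribution functions by a rearrangement estimate. The
functions are truncated, and a convergent subsequence is extracted by
the compactness criterion in $L^p$ and a diagonal process. Finally, the
limit is mollified and cut off.

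The later results of this kind known to us concern the Gagliardo
seminorm, and they also rest on compactness. Cinti, Ognibene and Ruffini
\cite[Proposition 1.2]{COR} treated $p=q=2$ and closures of bounded
Lipschitz open sets. Focardi \cite[Corollary 3.2]{F} treated $1<p=q<n$
and bounded open sets, using the Maz'ya--Shaposhnikova inequality, the
Bourgain--Brezis--Mironescu compactness theorem and Ponce's
$\Gamma$-convergence theorem \cite{P}. For the $\Gamma$-convergence of
Besov type energies with general $p$ and $q$, see Liu and Zhang \cite{LZ}.

Our purpose is to show that no limit function is needed. For every
compact $K$, every $\delta>0$ and every $0<\alpha<1$ we prove that
\begin{equation}\label{key}
\delta^{(1-\alpha)p}\capa(K;W^1_p)\le
[(1-\alpha)q]^{p/q}\capa\bigl(K+[0,\delta]^n;B^\alpha_{p,q}\bigr).
\end{equation}
The lower estimate in \eqref{ato1} is an immediate consequence. To get
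\eqref{key}, we choose in each coordinate direction a step at which the
difference quotient of a test function is no larger than on average. We
then take the mean of the function over the box that has these steps as
its sides.

Such means are the classical Steklov means, and the bound for their
derivatives is a standard tool of approximation theory
(cf.\ \cite[Chapter 5, \S4]{BS}). Smoothing by convolution is used for
lower estimates of Bourgain--Brezis--Mironescu type in \cite{Br},
following a suggestion of E.~Stein, and in \cite{P}. Averaging against a
probability weight on the scales occurs in discretization arguments; see,
e.g., \cite{BrS}. What we add is the choice of a box adapted to the
function, which yields \eqref{key} with no loss in the constant. For the
upper estimate we keep the idea of \cite{K}: truncate, and split the
Besov integral at $t=1$. We shorten it by using a smooth truncation.

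Section 2 contains two elementary lemmas. Relation \eqref{ato1} is
deduced from them in Section 3; the only result quoted in its proof is
\eqref{sobolev}, and only for the upper estimate. Section 4 is a
supplement, not needed for \eqref{ato1}, in which we prove the second
limiting relation of \cite{K}.

\section{Auxiliary propositions}

In this section $1\le p,q<\infty$ and $0<\alpha<1$. For a box
$P=[0,h_1]\times\dots\times[0,h_n]$ of volume $|P|>0$, the
\emph{Steklov mean} of a function $f\in C_0^\infty(\R^n)$ is
$$
f_P(x)=\frac1{|P|}\int_P f(x+y)\,dy .
$$
It again belongs to $C_0^\infty(\R^n)$.

\begin{lem}\label{BOX}
For any $f\in C_0^\infty(\R^n)$ and $\delta>0$ there is a box
$P\subset[0,\delta]^n$ such that
\begin{equation}\label{box}
\delta^{1-\alpha}\|f_P\|_{w^1_p}\le[(1-\alpha)q]^{1/q}\|f\|_{b^\alpha_{p,q}} .
\end{equation}
\end{lem}

\begin{proof}
Put $\sigma=(1-\alpha)q$. Then $\sigma\delta^{-\sigma}t^{\sigma-1}dt$ is
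a probability measure on $(0,\delta)$. A function cannot exceed its mean
value everywhere, so for each $k$ there is $h_k\in(0,\delta)$ with
\begin{equation}\label{step}
\left(\frac{\omega_k(f;h_k)_p}{h_k}\right)^q
\le\frac{\sigma}{\delta^{\sigma}}\int_0^\delta
\left(\frac{\omega_k(f;t)_p}{t}\right)^q t^{\sigma-1}\,dt
\le\frac{\sigma}{\delta^{\sigma}}\,\|f\|_{b^\alpha_{p,q;k}}^q .
\end{equation}
Let $P$ be the box with sides $h_1,\dots,h_n$. Its face
$P_k=\{y\in P:y_k=0\}$ has $(n-1)$-dimensional measure $|P|/h_k$.
Differentiating under the integral sign and integrating in $y_k$, we find
$$
D_kf_P(x)=\frac1{|P|}\int_{P_k}\bigl[f(x+z+h_ke_k)-f(x+z)\bigr]\,dz .
$$
By Minkowski's inequality and \eqref{step},
$$
\|D_kf_P\|_p\le\frac{\omega_k(f;h_k)_p}{h_k}
\le\sigma^{1/q}\delta^{\alpha-1}\|f\|_{b^\alpha_{p,q;k}} .
$$
Summation over $k$ gives \eqref{box}.
\end{proof}

The second lemma is a standard estimate (cf.\ \cite[Lemma 2.4]{K}).

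\begin{lem}\label{SPLIT}
If $g\in C_0^\infty(\R^n)$ and $g\ge0$, then
\begin{equation}\label{split}
\|g\|_{b^\alpha_{p,q}}\le[(1-\alpha)q]^{-1/q}\|g\|_{w^1_p}
+2^{1/p}n\,(\alpha q)^{-1/q}\|g\|_p .
\end{equation}
\end{lem}

\begin{proof}
The identity $g(x+he_k)-g(x)=\int_0^hD_kg(x+se_k)\,ds$ gives
$\omega_k(g;t)_p\le t\|D_kg\|_p$. Since $|u-v|^p\le u^p+v^p$ for
$u,v\ge0$, we also have $\omega_k(g;t)_p\le2^{1/p}\|g\|_p$. Use the
first bound for $t\le1$ and the second for $t>1$:
$$
\|g\|_{b^\alpha_{p,q;k}}^q\le
\frac{\|D_kg\|_p^q}{(1-\alpha)q}+\frac{2^{q/p}\|g\|_p^q}{\alpha q}.
$$
It remains to apply $(u+v)^{1/q}\le u^{1/q}+v^{1/q}$ and to sum over $k$.
\end{proof}

\section{The limit as $\alpha\to1$}

\begin{teo}[Kolyada]\label{MAIN}
Suppose that $n\ge2$, $1\le p<n$ and $1\le q<\infty$. Every open set
$G\subset\R^n$, of finite or infinite capacity, satisfies
$$
\lim_{\alpha\to1-}(1-\alpha)^{p/q}\capa(G;B^\alpha_{p,q})
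=q^{-p/q}\capa(G;W^1_p).
$$
\end{teo}

\begin{proof}
We have to show that $C_\alpha\to C$, where
$$
C_\alpha=[(1-\alpha)q]^{1/q}\capa(G;B^\alpha_{p,q})^{1/p},\qquad
C=\capa(G;W^1_p)^{1/p}.
$$

We begin with the lower estimate. Given a compact set $K\subset G$, take
$\delta>0$ so small that the compact set $K_\delta=K+[0,\delta]^n$ lies
in $G$. If $f\in\Adm(K_\delta)$, then $f_P\in\Adm(K)$ for every box
$P\subset[0,\delta]^n$. Hence Lemma~\ref{BOX} gives
$$
\delta^{1-\alpha}\capa(K;W^1_p)^{1/p}\le
[(1-\alpha)q]^{1/q}\|f\|_{b^\alpha_{p,q}} .
$$
Taking the infimum over $f$, we obtain \eqref{key}, and therefore
$$
C_\alpha\ge\delta^{1-\alpha}\capa(K;W^1_p)^{1/p}\qquad(0<\alpha<1).
$$
Let $\alpha\to1$ and then take the supremum over $K$. This proves that
$\liminf_{\alpha\to1-}C_\alpha\ge C$.

For the upper estimate we may suppose that $C<\infty$. Fix $\eps>0$ and
a smooth function $\varphi$ on $\R$, with compact support in $(0,1)$,
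such that $0\le\varphi\le1+\eps$ and $\int\varphi=1$. Its primitive
$\Phi(s)=\int_{-\infty}^s\varphi$ takes values in $[0,1]$, equals $1$ on
$[1,\infty)$, and vanishes on $(-\infty,a]$ for some $a>0$.

Given a compact set $K\subset G$, choose $f\in\Adm(K)$ with
$\|f\|_{w^1_p}\le C+\eps$ and put $g=\Phi\circ f$. Then $g\in\Adm(K)$,
$g\ge0$, and $\|g\|_{w^1_p}\le(1+\eps)(C+\eps)$ by the chain rule. By
Chebyshev's inequality and \eqref{sobolev},
$$
\|g\|_p\le|\{f>a\}|^{1/p}\le M,\qquad\text{where}\quad
M=\left(\frac{c\,(C+\eps)}{a}\right)^{p^*/p}.
$$
These bounds depend neither on $K$ nor on $\alpha$. Applying
Lemma~\ref{SPLIT} to $g$ and taking the supremum over $K$, we get
$$
C_\alpha\le(1+\eps)(C+\eps)
+2^{1/p}nM\left(\frac{1-\alpha}{\alpha}\right)^{1/q}.
$$
Let $\alpha\to1$ and then $\eps\to0$. Thus
$\limsup_{\alpha\to1-}C_\alpha\le C$, and the theorem is proved.
\end{proof}

\begin{rem}
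The condition $p<n$ enters only through \eqref{sobolev}; inequality
\eqref{key} and the lower estimate hold for all $1\le p<\infty$. The
openness of $G$ serves only to make room for the box. Some such
assumption is necessary, since \eqref{ato1} fails for certain Cantor
sets \cite[Remark 3.2]{K}.
\end{rem}

\begin{rem}
We have used neither the monotonicity nor the subadditivity of the
moduli of continuity. The same proof therefore applies, word for word,
if $\omega_k(f;t)_p$ is replaced by $\|f(\cdot+te_k)-f\|_p$ in the
definition of the Besov seminorm.
\end{rem}

\section{The limit as $\alpha\to0$}

The second relation of Kolyada \cite[Theorem 4.1]{K} can also be proved
by averaging. Here the means are taken over a long row of disjoint
translates of the set, and they are compared by the usual dyadic
telescoping. The upper estimate and the bound \eqref{holder} below are
obtained as in \cite{K}.

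\begin{teo}[Kolyada]\label{SECOND}
Suppose that $1\le p,q<\infty$. Every compact set $K\subset\R^n$ satisfies
$$
\lim_{\alpha\to0+}\alpha^{p/q}\capa(K;B^\alpha_{p,q})=2n^pq^{-p/q}|K|.
$$
\end{teo}

\begin{proof}
Put $L_\alpha=(\alpha q)^{1/q}\capa(K;B^\alpha_{p,q})^{1/p}$. The claim
is that $L_\alpha\to n(2|K|)^{1/p}$. By Lemma~\ref{SPLIT},
$$
\limsup_{\alpha\to0+}L_\alpha\le2^{1/p}n\|g\|_p
$$
for each nonnegative $g\in\Adm(K)$, and $\|g\|_p^p$ can be made
arbitrarily close to $|K|$. This is the upper estimate.

Now let $K\ne\emptyset$, $\alpha<1/p$ and $f\in\Adm(K)$. Fix $k$ and put
$A_k=(\alpha q)^{1/q}\|f\|_{b^\alpha_{p,q;k}}$. As
$\omega_k(f;\cdot)_p$ is nondecreasing,
\begin{equation}\label{holder}
A_k^q\ge\alpha q\,\omega_k(f;t)_p^q\int_t^\infty u^{-\alpha q-1}\,du
=t^{-\alpha q}\omega_k(f;t)_p^q\qquad(t>0).
\end{equation}
Fix $d>\diam K$. The sets $K+jde_k$ $(j\in\Z)$ are pairwise disjoint.
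Let $a_j$ be the norm of $f$ in $L^p(K+jde_k)$. Then $a_0\ge|K|^{1/p}$,
and only finitely many $a_j$ are nonzero. The number $|a_{j+m}-a_j|$
does not exceed the norm of $f(\cdot+mde_k)-f$ in $L^p(K+jde_k)$. So, by
\eqref{holder},
\begin{equation}\label{discrete}
\Bigl(\sum_{j\in\Z}|a_{j+m}-a_j|^p\Bigr)^{1/p}\le A_k(md)^\alpha
\qquad(m\in\N).
\end{equation}

Consider the means $s_m=\frac1{2m}\sum_{j=1}^m(a_j+a_{-j})$. H\"older's
inequality and \eqref{discrete}, applied to two differences of step $j$
for each $j\le m$, give
$$
a_0-s_m=\frac1m\sum_{j=1}^m\frac{(a_0-a_j)+(a_0-a_{-j})}2
\le2^{-1/p}A_k(md)^\alpha .
$$
Applied to $2m$ distinct differences of step $m$, they give
$$
\begin{aligned}
s_m-s_{2m}&=\frac1{4m}\sum_{j=1}^m
\bigl[(a_j-a_{j+m})+(a_{-j}-a_{-j-m})\bigr]\\
&\le(2m)^{-1/p}A_k(md)^\alpha .
\end{aligned}
$$
To the first estimate add the second one, written for $m,2m,4m,\dots$.
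Since $s_{2^im}\to0$ as $i\to\infty$, the result is
$$
(2|K|)^{1/p}\le2^{1/p}a_0\le
A_k(md)^\alpha\left(1+\frac{m^{-1/p}}{1-2^{\alpha-1/p}}\right).
$$
Summing over $k$ and taking the infimum over $f$, we obtain
$$
n(2|K|)^{1/p}\le
L_\alpha\,(md)^\alpha\left(1+\frac{m^{-1/p}}{1-2^{\alpha-1/p}}\right).
$$
The lower estimate follows on letting $\alpha\to0$ and then $m\to\infty$.
\end{proof}

\begin{rem}
This proof avoids Lemma 2.9 of the arXiv version of \cite{K}, which needs
a correction for $n\ge2$. That lemma concerns an $F_\sigma$ set $E$ with
$|E|\le\mu$ whose projections onto the coordinate hyperplanes have
measure at least $\lambda$. For a given $\eta>0$, it asserts that
$\sum_k|E\cap(E-he_k)|<\eta$ for some $0<h\le2\mu^2n/(\lambda\eta)$. Let
$E$ be the union of $[0,1]^n$ and the coordinate hyperplanes, and take
$\mu=\eta=1$, $\lambda=4n$. Then $h\le1/2$, while the sum equals
$n(1-h)\ge1$. The lemma plays no part in the proof of \eqref{ato1} given
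in \cite{K}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BS} C. Bennett and R. Sharpley, {\it Interpolation of
Operators}, Academic Press, Boston, 1988.

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, {\it Another look
at Sobolev spaces}, in: Optimal Control and Partial Differential
Equations, IOS Press, Amsterdam, 2001, 439--455.

\bibitem{BrS} A. Braides and M. Solci, {\it A Bourgain--Brezis--Mironescu
result for fractional thin films}, arXiv:2508.08874 (2025).

\bibitem{Br} H. Brezis, {\it How to recognize constant functions.
Connections with Sobolev spaces}, Russian Math. Surveys {\bf 57} (2002),
no. 4, 693--708.

\bibitem{COR} E. Cinti, R. Ognibene and B. Ruffini, {\it A quantitative
stability inequality for fractional capacities}, arXiv:2107.08257 (2021).

\bibitem{F} M. Focardi, {\it The Bourgain, Brezis, Mironescu localization
for deterministic obstacle problems}, arXiv:2610.25515 (2026).

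\bibitem{K} V.I. Kolyada, {\it On limiting relations for capacities},
Real Anal. Exchange {\bf 38} (2012/2013), no. 1, 211--240;
arXiv:1208.1938. Statements are numbered as in the arXiv version.

\bibitem{LZ} L. Liu and Q. Zhang, {\it Pointwise and $\Gamma$-convergence
of BBM and MS formulae for nonlocal Besov type energies},
arXiv:2611.40279 (2026).

\bibitem{MS} V. Maz'ya and T. Shaposhnikova, {\it On the Bourgain, Brezis,
and Mironescu theorem concerning limiting embeddings of fractional
Sobolev spaces}, J. Funct. Anal. {\bf 195} (2002), no. 2, 230--238.

\bibitem{P} A.C. Ponce, {\it A new approach to Sobolev spaces and
connections to $\Gamma$-convergence}, Calc. Var. Partial Differential
Equations {\bf 19} (2004), 229--255.

\bibitem{St} E.M. Stein, {\it Singular Integrals and Differentiability
Properties of Functions}, Princeton Univ. Press, Princeton, 1970.

\end{thebibliography}
\end{document}
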